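\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\homC}{\underline{\C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\Optic}{\mathbf{Optic}}
\newcommand{\Lawful}{\mathbf{Lawful}}
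\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\act}{\cdot}
\newcommand{\hto}{\nrightarrow}
\newcommand{\rep}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\repthree}[3]{\langle #1 \mid #2 \mid #3 \rangle}
\newcommand{\fget}{\textsc{Get}}
\newcommand{\fput}{\textsc{Put}}

\title{Lawful Optics are Constant Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the optic laws are complete for constant complements. Every monoidal action embeds, without any change to its optics or their laws, into one where the lawful optics $S \hto A$ are exactly the isomorphisms $S \cong X \act A$. We also prove a converse to the profunctor representation theorem: every class of profunctors that supports composition describes the optics of an action on a larger category, with the same laws. This yields an intrinsic characterisation of categories of optics. As applications we classify lawful probabilistic and quantum optics, give laws for type-changing and mixed optics, and refute Riley's conjecture that c-lenses are the lawful optics of an action on $\Cat$.
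\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplest way to build a lens $S \hto A$ is from an isomorphism $S \cong X \times A$. Reading the second coordinate gives $\fget : S \to A$, and overwriting it gives $\fput : S \times A \to S$. The object $X$, which no update touches, is called a \emph{constant complement}~\cite{BS}. Such a pair of maps obeys the three lens laws
\[
\fget(\fput(s,a)) = a, \qquad \fput(s,\fget(s)) = s, \qquad \fput(\fput(s,a),a') = \fput(s,a'),
\]
and in $\Set$ every pair that obeys them has a complement~\cite{JRW10}.

Lenses are one kind of \emph{optic}. When a monoidal category $\M$ acts on a category $\C$, an optic is an equivalence class of pairs $l : S \to M \act A$ and $r : M \act A' \to S'$. Varying the action produces prisms, traversals, setters and many others. It is tempting to call an optic lawful if it can be represented by two inverse maps. Riley~\cite{Riley} argued against this, since extracting a complement from the lens laws takes extra structure on $\C$. He defined lawfulness by two equations instead, one of them in a double coend, and showed that they specialise to the laws used in practice. These equations have since been recast in string diagrams~\cite{Boisseau20,BNR}. As far as we know, complements have been constructed only for particular actions, such as lenses when $\C$ has pullbacks and $A$ has a global element~\cite[Section 4.1]{Riley}, and traversals of sets~\cite{Bird,JO}.

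We prove that the two definitions agree for every action, provided the complement may lie in a larger category. The extensions we use, set up in Section~\ref{sec:optics}, add no morphisms, optics or equations between the original objects. Section~\ref{sec:lawful} constructs one in which every lawful optic has a complement. One can therefore reason about an arbitrary lawful optic as though it were an isomorphism, and Section~\ref{sec:examples} uses this to prove statements about the original category.

Programmers usually specify a kind of optic by a class of profunctors, or of functors~\cite{vL}, and not by an action. The profunctor representation theorem~\cite{PS,Milewski,BG,Riley,Update} passes from an action to its class of Tambara modules. In Section~\ref{sec:profunctor} we go back from an arbitrary class to an action. The closest earlier result is due to Boisseau~\cite{Boisseau17}, who characterised the families of optics in Haskell that are generated by endofunctors of the original category. We show that once the category may be enlarged, the only requirement is that optics act on morphisms.

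\subsection{Contributions}
\begin{itemize}
\item A completeness theorem for the optic laws: for every action, lawful optics are constant complements in a conservative extension (Theorem~\ref{thm:complement}).
\item A coend-free description of the lawful optics of a symmetric monoidal category whose focus has the unit as a retract (Theorem~\ref{thm:swap}), with the probabilistic and quantum cases worked out.
\item Laws for type-changing and mixed optics, and a disproof of the conjecture on c-lenses in~\cite[Section 6.2]{Riley} (Theorem~\ref{thm:clens}). For mixed optics the disproof is relative to these laws.
\item A converse to the profunctor representation theorem, including the laws (Theorem~\ref{thm:converse}), and a van Laarhoven encoding for every kind of optic over a larger category (Corollary~\ref{cor:vl}).
\item A necessary and sufficient condition for a category to be a full category of optics (Theorem~\ref{thm:recognition}).
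\end{itemize}

\subsection{Day Convolution and Size}

Our categories are small relative to a Grothendieck universe, which we enlarge when we need to include examples such as $\Set$ and $\Cat$. An \emph{action} $(\M,\C)$ is a strong monoidal functor $\M \to [\C,\C]$, written $(M,A) \mapsto M \act A$. Coherence isomorphisms are left implicit. Besides Yoneda reduction and the Fubini theorem for coends, we need the following standard fact~\cite{Day,IK,CG}. Write $\widehat{\C} = [\C^\op,\Set]$.

\begin{lemma}[Day convolution]\label{lem:day}
An action $(\M,\C)$ induces an action $(\widehat{\M},\widehat{\C})$, with
\[ (X \act Y)(S) = \int^{M \in \M,\, A \in \C} \C(S, M \act A) \times X(M) \times Y(A). \]
Each functor $- \act Y$ has a right adjoint, and the Yoneda embeddings preserve the unit, tensor and action up to coherent isomorphism. If $\M = \C$ is a (symmetric) monoidal category acting on itself, then so is $\widehat{\C}$. \qed
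\end{lemma}

Dually, the free completions $\check{\M} = [\M,\Set]^\op$ and $\check{\C} = [\C,\Set]^\op$ carry an action for which each $- \act Y$ preserves limits.

\section{Optics}\label{sec:optics}

Fix an action $(\M,\C)$. Following~\cite{Riley}, an \emph{optic} $(S,S') \hto (A,A')$ is an element of
\[ \Optic_\M((S,S'),(A,A')) = \int^{M \in \M} \C(S, M \act A) \times \C(M \act A', S'). \]
We write $\rep{l}{r}$ for the class of $(l,r)$ and call $M$ the \emph{residual} of this representative. The coend imposes the relation $\rep{(f \act A)l}{r} = \rep{l}{r(f \act A')}$. Optics form a category $\Optic_\M$ with
\[ \rep{l'}{r'} \circ \rep{l}{r} = \rep{(M \act l')l}{r(M \act r')}, \]
and there is a functor $\iota : \C \times \C^\op \to \Optic_\M$ given by $\iota(f,g) = \rep{f}{g}$ with residual $I$.

The laws involve optics with two holes. These are the elements $\repthree{l}{c}{r}$ of
\[ \Optic^2_\M(S,S';A,B,A') = \int^{M,N \in \M} \C(S, M \act A) \times \C(M \act B, N \act B) \times \C(N \act A', S'). \]

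\begin{definition}
An action $(\N,\D)$ is an \emph{extension} of $(\M,\C)$ if $\M \subseteq \N$ and $\C \subseteq \D$ are full subcategories to which its unit, tensor and action restrict. The extension is \emph{conservative} if the induced maps $\Optic_\M \to \Optic_\N$ and $\Optic^2_\M \to \Optic^2_\N$ are bijections whenever their arguments lie in $\C$.
\end{definition}

The word is meant in the logical sense. A fully faithful morphism of actions becomes an extension after transporting structure along an equivalence, and we treat Yoneda embeddings in this way.

Conservative extensions compose. The union of a chain of conservative extensions is conservative over each member, because a representative, or a finite sequence of coend relations, mentions only finitely many objects.

\begin{proposition}\label{prop:conservative}
Every extension of $(\M,\C)$ that is a full sub-action of $(\widehat{\M},\widehat{\C})$, or of $(\check{\M},\check{\C})$, is conservative.
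\end{proposition}
\begin{proof}
Let $(\N,\D)$ lie in $(\widehat{\M},\widehat{\C})$. For $S,A \in \C$ and $X \in \N$, the formula in Lemma~\ref{lem:day} says that $(l,x) \mapsto (x \act A)l$ is a bijection
\[ \int^{M \in \M} \C(S, M \act A) \times \N(M,X) \cong \D(S, X \act A). \]
By Fubini and Yoneda reduction, for any $K : \N^\op \to \Set$ the inclusion therefore induces a bijection
\begin{equation}\label{eq:reduce}
\int^{M \in \M} \C(S, M \act A) \times KM \;\cong\; \int^{X \in \N} \D(S, X \act A) \times KX .
\end{equation}
The case $K = \D(- \act A', S')$ is the claim for $\Optic$.

For $\Optic^2$, first fix the second residual $N \in \N$ and apply~\eqref{eq:reduce} with $K = \D(- \act B, N \act B)$. This restricts the first residual $M$ to $\M$. Now $M \act B$ lies in $\C$, so we may apply~\eqref{eq:reduce} again with $(M \act B, B)$ in place of $(S,A)$ and $K = \D(- \act A', S')$. This restricts $N$ to $\M$.

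The opposite action $(\M^\op,\C^\op)$ has the same one-hole and two-hole optics, read backwards. So the statement for $(\check{\M},\check{\C})$ follows by duality.
\end{proof}

\section{Lawful Optics}\label{sec:lawful}

It costs nothing to state the laws for a family of optics, and doing so will cover the type-changing and mixed cases. Programmers will recognise the idea from Kmett's lens families~\cite{Kmett}.

\begin{definition}\label{def:lawful}
Let $S = (S_i)_{i \in J}$ and $A = (A_i)_{i \in J}$ be nonempty families of objects of $\C$. A family of optics $p_{ij} = \rep{l_{ij}}{r_{ij}} : (S_i,S_j) \hto (A_i,A_j)$ is \emph{lawful} if, for all $i,j,k \in J$,
\begin{align}
r_{ii}\,l_{ii} &= \id_{S_i}, \tag{L1}\label{L1}\\
\repthree{l_{ik}}{\id}{r_{ik}} &= \repthree{l_{ij}}{l_{jk}\,r_{ij}}{r_{jk}} \quad \text{in } \Optic^2_\M(S_i,S_k;A_i,A_j,A_k). \tag{L2}\label{L2}
\end{align}
We write $\Lawful_\M(S,A)$ for the set of lawful families.
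\end{definition}

By the coend relation, neither condition depends on the representatives. When $J$ has one element these are exactly Riley's laws~\cite[Section 3]{Riley}, and we speak of a lawful optic $S \hto A$. A conservative extension preserves and reflects lawfulness.

\begin{definition}
A \emph{complement} of $A$ in $S$ is an object $X \in \M$ with isomorphisms $u_i : S_i \to X \act A_i$ for all $i \in J$. A morphism $(X,u) \to (Y,v)$ is a map $f : X \to Y$ with $(f \act A_i)u_i = v_i$ for all $i$. Complements form a category $\Comp_\M(S,A)$.
\end{definition}

A complement determines the family $p_{ij} = \rep{u_i}{u_j^{-1}}$, which is plainly lawful, and we call it a complement \emph{of $p$}. Two complements joined by a morphism determine the same family. Writing $\pi_0$ for the set of connected components, we obtain a map
\begin{equation}\label{eq:comparison}
\pi_0\,\Comp_\M(S,A) \longrightarrow \Lawful_\M(S,A).
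\end{equation}

Fix an infinite regular cardinal $\kappa$, and from now on let all index sets $J$ have fewer than $\kappa$ elements. For single optics and finite families one may take $\kappa = \omega$. The rest of this section proves our main result.

\begin{theorem}[Completeness of the optic laws]\label{thm:complement}
Every action $(\M,\C)$ has a conservative extension $(\N,\D)$ in which
\[ \pi_0\,\Comp_\N(S,A) \longrightarrow \Lawful_\N(S,A) \]
is a bijection for all families $S$ and $A$ of objects of $\D$. If $\M = \C$ is a (symmetric) monoidal category acting on itself, then $\N = \D$ can be chosen to be one as well.
\end{theorem}

We use both halves of Proposition~\ref{prop:conservative}. Adding colimits supplies right adjoints, and these turn a lawful optic into a coalgebra, as in~\cite[Section 4.4]{Riley}. Adding limits afterwards lets us run the split equaliser argument from Beck's theorem~\cite[Section VI.7]{MacLane}.

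\begin{proposition}\label{prop:key}
Let $(\M'',\C'')$ be an extension of $(\M',\C')$ and let $p \in \Lawful_{\M'}(S,A)$. Suppose that
\begin{enumerate}
\item each functor $- \act A_j : \M' \to \C'$ has a right adjoint $R_j$;
\item each diagram in $\M'$ with fewer than $\kappa$ arrows has a limit in $\M''$ that is preserved by every $- \act A_j : \M'' \to \C''$.
\end{enumerate}
Then $p$ has a complement in $\M''$, and this complement receives a morphism from every complement of $p$ in $\M'$.
\end{proposition}
\begin{proof}
Write $\overline{g} : M \to R_j Z$ for the transpose of $g : M \act A_j \to Z$. Put $N_j = R_j S_j$ and $N_{jk} = R_j(N_k \act A_j)$, with counits
\[ \varepsilon_j : N_j \act A_j \to S_j, \qquad \varepsilon_{jk} : N_{jk} \act A_j \to N_k \act A_j. \]
Adjointness and Yoneda reduction give bijections
\begin{align*}
\Optic_{\M'}((S_i,S_j),(A_i,A_j)) &\cong \C'(S_i, N_j \act A_i), & \rep{l}{r} &\mapsto (\overline{r} \act A_i)\,l, \\
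\Optic^2_{\M'}(S_i,S_k;A_i,A_j,A_k) &\cong \C'(S_i, N_{jk} \act A_i), & \repthree{l}{c}{r} &\mapsto \big(\overline{(\overline{r} \act A_j)c} \act A_i\big)\,l.
\end{align*}
So $p_{ij} = \rep{\gamma_{ij}}{\varepsilon_j}$ for a unique $\gamma_{ij} : S_i \to N_j \act A_i$. Let $\Delta$ be the diagram in $\M'$ with vertices $N_j$ and $N_{jk}$, and with the arrows
\[ a_{jk} = \overline{\id_{N_k \act A_j}} : N_k \to N_{jk}, \qquad b_{jk} = \overline{\gamma_{jk}\varepsilon_j} : N_j \to N_{jk}. \]
Under the bijections above the laws become
\[ \varepsilon_i\gamma_{ii} = \id, \qquad (a_{jk} \act A_i)\gamma_{ik} = (b_{jk} \act A_i)\gamma_{ij}. \]
The second says that for each $i$ the maps $(\gamma_{ij})_{j \in J}$ form a cone over $\Delta \act A_i$.

We claim that this is a limit cone in $\C''$. Let $z_j : Z \to N_j \act A_i$ be any cone. In particular $(a_{ik} \act A_i)z_k = (b_{ik} \act A_i)z_i$, and composing with $\varepsilon_{ik}$ gives
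\[ z_k = \gamma_{ik}\,\varepsilon_i z_i \qquad \text{for all } k. \]
Thus the cone factors through $\varepsilon_i z_i : Z \to S_i$. The factorisation is unique because $\gamma_{ii}$ is a split monomorphism, and the claim follows.

Let $X$ be the limit of $\Delta$ in $\M''$, with projections $e_j : X \to N_j$. Then $X \act A_i$ is also a limit of $\Delta \act A_i$, so there is a unique isomorphism $u_i : S_i \to X \act A_i$ with $(e_j \act A_i)u_i = \gamma_{ij}$ for all $j$. The first law gives $u_j^{-1} = \varepsilon_j(e_j \act A_j)$. Hence
\[ p_{ij} = \rep{(e_j \act A_i)u_i}{\varepsilon_j} = \rep{u_i}{\varepsilon_j(e_j \act A_j)} = \rep{u_i}{u_j^{-1}}, \]
and $(X,u)$ is a complement of $p$.

Finally let $(Y,v)$ be a complement of $p$ in $\M'$, and let $h_j : Y \to N_j$ be the transpose of $v_j^{-1}$. The first bijection gives $\gamma_{ij} = (h_j \act A_i)v_i$. The transpose of $a_{jk}h_k$ is $h_k \act A_j$, and that of $b_{jk}h_j$ is $\gamma_{jk}v_j^{-1} = h_k \act A_j$. So the $h_j$ form a cone over $\Delta$ and induce $h : Y \to X$. Both $(h \act A_i)v_i$ and $u_i$ have composite $\gamma_{ij}$ with each $e_j \act A_i$, so they are equal. Thus $h$ is a morphism of complements.
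\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
We build a chain of small actions $(\M_\alpha,\C_\alpha)$ for $\alpha \leq \kappa$, starting from $(\M,\C)$ and taking unions at limit ordinals. The successor of $(\M_\alpha,\C_\alpha)$ is obtained in two steps.
\begin{enumerate}
\item Inside $(\widehat{\M_\alpha},\widehat{\C_\alpha})$, close the representables under the tensor, the action and the right adjoints of the functors $- \act Y$. This gives a small full sub-action $(\M',\C')$ in which every $- \act Y$ has a right adjoint.
\item Inside $(\check{\M'},\check{\C'})$, take the representables and a limit of each diagram in $\M'$ with fewer than $\kappa$ arrows, and close under the tensor and the action. This gives $(\M_{\alpha+1},\C_{\alpha+1})$. The chosen limits are preserved by the action, since this holds in the free completion.
\end{enumerate}
By Proposition~\ref{prop:conservative}, each member of the chain is conservative over the earlier ones. Put $(\N,\D) = (\M_\kappa,\C_\kappa)$.

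As $\kappa$ is regular, a lawful family in $(\N,\D)$ has all its representatives at some stage $\alpha < \kappa$. It is lawful there by conservativity, so by Proposition~\ref{prop:key} it has a complement at stage $\alpha+1$. This proves surjectivity. Two complements of the same family also lie at some stage $\alpha$, and by conservativity they determine the same family there. By Proposition~\ref{prop:key} they map to a common complement at stage $\alpha+1$. This proves injectivity.

In the (symmetric) monoidal case, take the same subcategory in the two roles at every step. The last sentence of Lemma~\ref{lem:day} and its dual show that each stage is then (symmetric) monoidal.
\end{proof}

\begin{corollary}\label{cor:iff}
A family of optics is lawful iff it has a complement in some conservative extension. \qed
\end{corollary}

In particular the category of lawful optics can be defined without mentioning any laws. Its morphisms $S \hto A$ are the isomorphisms $S \cong X \act A$ in $(\N,\D)$, taken up to morphisms of complements.

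\section{Examples}\label{sec:examples}

Each application follows the same pattern. We pass to the extension of Theorem~\ref{thm:complement}, calculate with a complement, and return by conservativity.

\subsection{Lenses}

For a single optic, the diagram $\Delta$ in Proposition~\ref{prop:key} is a parallel pair. So in a cartesian closed category with equalisers, every lawful lens already has a complement. In general, however, an extension is unavoidable, even when $\C$ has every limit and colimit.

\begin{proposition}\label{prop:sharp}
There is a presheaf category, symmetric monoidal closed under Day convolution, containing a lawful optic that has no complement.
\end{proposition}
\begin{proof}
Let $G$ be the group of order $3$, and let $\C$ be the cartesian category of finite $G$-sets that are either free or singletons. Put $A = G$ and $S = (1+1) \times G$. The projection lens $S \hto A$ obeys the three lens laws, so it is lawful by~\cite[Section 3]{Riley}.

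Suppose that $S \cong X \otimes A$ in $\check{\C}$. Write $X$ as the limit of a diagram $(M_t)$ of objects of $\C$, so that $\C(S,-) \cong \operatorname{colim}_t \C(M_t \times A,-)$. Evaluating at the singleton shows that the diagram is connected. The inclusion of $\C$ into $G$-sets extends to a limit-preserving functor on $\check{\C}$. If $L$ is the limit of the $M_t$ in $G$-sets, we therefore have $S \cong \lim_t (M_t \times A) \cong L \times A$, and $L$ has two elements. But either every $M_t$ is a singleton and so is $L$, or $L$ maps to a free $G$-set and is itself free. Neither case allows two elements.

So our lens has no complement in $\check{\C}$. The laws are self-dual, and $(\check{\C})^\op$ is the category of presheaves on $\C^\op$.
\end{proof}

The proof also shows that neither of the two steps in the construction can be dropped.

\subsection{Linear Lenses}

Let $\C$ be any symmetric monoidal category acting on itself, with symmetry $s$. An optic $p = \rep{l}{r} : (S,S) \hto (A,A)$ with residual $M$ determines a morphism
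\[ \sigma_p = (r \otimes A)(M \otimes s_{A,A})(l \otimes A) : S \otimes A \to S \otimes A, \]
independent of the representative. This is the usual way to view a comb as a channel~\cite{HC}. For a lawful lens it sends $(x,a)$ to $(\fput(x,a),\fget(x))$.

\begin{definition}
A \emph{swap} is a morphism $\sigma : S \otimes A \to S \otimes A$ such that
\[ \sigma\sigma = \id \qquad\text{and}\qquad \sigma_1\tau\sigma_1 = \tau\sigma_1\tau, \]
where $\sigma_1 = \sigma \otimes A$ and $\tau = S \otimes s_{A,A}$ are endomorphisms of $S \otimes A \otimes A$.
\end{definition}

These two equations use no coend, copying or internal hom.

\begin{theorem}\label{thm:swap}
Suppose there are maps $a : I \to A$ and $d : A \to I$ with $da = \id_I$. Then $p \mapsto \sigma_p$ is a bijection from lawful optics $S \hto A$ to swaps, with inverse
\[ \sigma \mapsto \rep{\sigma(S \otimes a)}{(S \otimes d)\sigma}. \]
If moreover idempotents split in $\C$, then every lawful optic $S \hto A$ has a complement in $\C$, unique up to isomorphism.
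\end{theorem}
\begin{proof}
Let $p$ be lawful, and choose a complement $u : S \to X \otimes A$ in the symmetric monoidal extension $\D$ of Theorem~\ref{thm:complement}. Conjugation by $u$ turns $\sigma_p$ into $X \otimes s_{A,A}$. It turns $\sigma_p \otimes A$ and $\tau$ into the two adjacent transpositions of $X \otimes A \otimes A \otimes A$. So $\sigma_p$ is a swap. Put $i = u^{-1}(X \otimes a)$ and $\pi = (X \otimes d)u$, so that $\pi i = \id_X$. Then
\[ \rep{\sigma_p(S \otimes a)}{(S \otimes d)\sigma_p} = \rep{(i \otimes A)u}{u^{-1}(\pi \otimes A)} = \rep{u}{u^{-1}} = p, \]
and by conservativity the outer two terms are equal in $\Optic_\C$.

Conversely let $\sigma$ be a swap. Put $l = \sigma(S \otimes a)$, $r = (S \otimes d)\sigma$ and $e = (S \otimes d)\sigma(S \otimes a)$. The first equation gives $rl = \id_S$. Precomposing the second with $S \otimes A \otimes a$ and postcomposing with $S \otimes A \otimes d$ gives $lr = e \otimes A$. Hence
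\[ \repthree{l}{lr}{r} = \repthree{(e \otimes A)l}{\id}{r} = \repthree{lrl}{\id}{r} = \repthree{l}{\id}{r}, \]
and $\rep{l}{r}$ is lawful. Using $S \otimes a \otimes A$ and $S \otimes d \otimes A$ instead gives $\sigma_{\rep{l}{r}} = \sigma$. So the two maps are inverse.

The object $X$ above splits the idempotent $i\pi$ of $S$. If idempotents split in $\C$, then $X$ is isomorphic to an object of $\C$, which is a complement of $p$ in $\C$ by conservativity. Any two complements of $p$ are connected in $\Comp_\D(S,A)$. A morphism $f$ of complements is a retract of the isomorphism $f \otimes A$, so it is invertible. This gives uniqueness.
\end{proof}

\subsection{Probabilistic and Quantum Optics}

In a positive Markov category $\C$, every isomorphism is deterministic, and the deterministic morphisms form a cartesian subcategory $\C_{\mathrm{det}}$~\cite[Sections 10--11]{Fritz}. The main example is the category of measurable spaces and Markov kernels.

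\begin{corollary}
Let $\C$ be a positive Markov category and let $A$ have a deterministic state. Then the lawful optics $S \hto A$ in $\C$ are in bijection with the deterministic pairs $(\fget,\fput)$ that obey the three lens laws.
\end{corollary}
\begin{proof}
Swaps are invertible, so $\C$ and $\C_{\mathrm{det}}$ have the same swaps. Apply Theorem~\ref{thm:swap} to both categories, with $d$ the discarding map.
\end{proof}

Randomness thus gives no new lawful lenses. For quantum theory, let $\C$ be the category of nonzero finite-dimensional $C^*$-algebras and channels, that is, the opposite of the category of unital completely positive maps.

\begin{corollary}
The lawful optics $S \hto A$ in $\C$ are in bijection with the $*$-isomorphisms $S \cong X \otimes A$, up to $*$-isomorphism of $X$. In particular, the lawful optics $B(H) \hto B(K)$ are in bijection with the unital $*$-homomorphisms $B(K) \to B(H)$.
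\end{corollary}
\begin{proof}
The unit is terminal and every object has a state. The range of an idempotent unital completely positive map is unitally completely order isomorphic to a $C^*$-algebra~\cite{CE}, so idempotents split. The isomorphisms of $\C$ are the $*$-isomorphisms, by the Schwarz inequality applied to a map and its inverse. Now use Theorem~\ref{thm:swap}. In the last case $X$ is the commutant of the image of $B(K)$, and every unital embedding of $B(K)$ arises in this way.
\end{proof}

So the general optic laws recover Unruh's quantum references~\cite{Unruh} in finite dimensions.

\subsection{Polymorphic and Mixed Optics}\label{sec:mixed}

Call an optic $(S,S') \hto (A,A')$ \emph{lawful as a type-changing optic} if it is the member $p_{01}$ of a lawful family with $J = \{0,1\}$, $(S_0,S_1) = (S,S')$ and $(A_0,A_1) = (A,A')$. By Corollary~\ref{cor:iff}, this holds iff in some conservative extension it has a representative $\rep{u}{v}$ with both $u$ and $v$ invertible. One can always use the extension of Theorem~\ref{thm:complement}, so these optics are closed under composition.

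Now let $\M$ act on two categories $\C_L$ and $\C_R$. A \emph{mixed optic}~\cite{Riley,Update} is an element of
\[ \int^{M \in \M} \C_L(S, M \act A) \times \C_R(M \act A', S'). \]
This is an ordinary optic for the action on the disjoint union $\C_L \sqcup \C_R$. We call it \emph{lawful} if it is lawful there as a type-changing optic.

This gives an answer to the question in~\cite[Section 6.1]{Riley} of what the mixed laws should be: these are the laws that are sound and complete for constant complements. They are stricter than programming practice for degenerate optics such as getters, on which libraries impose no laws.

\subsection{Monotonic Lenses}

A \emph{c-lens}~\cite{JRW12} is a split opfibration. These were introduced to avoid constant complements, and Riley conjectured that they are nevertheless the lawful optics, possibly mixed, of some action on $\Cat$~\cite[Section 6.2]{Riley}. We read this as a statement about the category of c-lenses, so that composition must be respected.

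\begin{theorem}\label{thm:clens}
\leavevmode
\begin{enumerate}
\item No action on $\Cat$ admits an identity-on-objects functor from c-lenses to its lawful optics.
\item No pair of actions on $\Cat$ admits a faithful functor from c-lenses to its lawful mixed optics that sends each $A$ to $(A,A)$ and each isomorphism $f$ to $\iota(f,f^{-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T_n$ be the monoid of endofunctors of the discrete category $n$, and let $w \in T_2$ be the transposition.

We first show that no homomorphism $h : T_3 \to T_2$ has $w$ in its image. By counting, $h(f) = h(g)$ for some $f \neq g$. Precomposing with a suitable constant map, we see that $h$ identifies two different constant maps. Postcomposing with arbitrary maps, we see that $h$ sends all constant maps to one element $z$. Then $h(k)z = z$ for every $k \in T_3$, whereas $wz \neq z$. It follows that $hh'(w) = \id$ for all homomorphisms $h' : T_2 \to T_3$ and $h : T_3 \to T_2$, since $\id$ is the only unit of $T_2$ other than $w$.

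Every functor between discrete categories is a c-lens in exactly one way, so $2$ is a retract of $3$ in the category of c-lenses. In either case of the theorem we obtain lawful optics $p : (2,2) \hto (3,3)$ and $q : (3,3) \hto (2,2)$ with $q \circ p = \id$. In the extension of Theorem~\ref{thm:complement}, write $p = \rep{u}{v}$ with residual $X$ and with $u,v$ invertible. By fullness, $h(f) = u^{-1}(X \act f)u$ defines a homomorphism $T_3 \to T_2$, and
\[ \iota(f,\id) \circ p = \rep{(X \act f)u}{v} = p \circ \iota(h(f),\id). \]
In the same way $q$ gives $h' : T_2 \to T_3$. Therefore
\[ \iota(w,\id) = \iota(w,\id) \circ q \circ p = q \circ p \circ \iota(hh'(w),\id) = \id . \]
In case~1 this is absurd, because the well-defined map $\rep{l}{r} \mapsto rl$ sends $\iota(w,\id)$ to $w$. In case~2, the same argument with $f \mapsto v(X \act f)v^{-1}$ shows that $\iota(\id,w) = \id$. Then $\iota(w,w^{-1}) = \id$, contrary to faithfulness.
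\end{proof}

Only discrete categories were used, so the theorem holds for delta lenses too.

\section{The Profunctor Encoding}\label{sec:profunctor}

We now begin with a category $\C$ and no action. Let $\Prof(\C,\C)$ be the category of functors $\C^\op \times \C \to \Set$, with the monoidal structure given by composition in diagrammatic order.

\subsection{Classes of Profunctors}

\begin{definition}
A \emph{class of profunctors} on $\C$ is a monoidal category $\T$ with a lax monoidal functor $U : \T \to \Prof(\C,\C)$ whose unit map $\C(-,{=}) \to UI$ is invertible.
\end{definition}

We write $P(A,B)$ for $(UP)(A,B)$ and identify $I(A,B)$ with $\C(A,B)$. The lax structure composes $x \in P(A,B)$ and $y \in Q(B,B')$ to give $x;y \in (P \otimes Q)(A,B')$. The Tambara modules of an action form a class. So does any monoidal category of endofunctors $F$, by way of $\C(-,F{=})$. We do not assume that $U$ has an adjoint.

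\begin{definition}
A \emph{profunctor optic} $(S,S') \hto (A,A')$ is a family of maps $t : P(A,A') \to P(S,S')$ natural in $P \in \T$. These form a category $\Optic_U$, with $\iota(f,g)$ given by the maps $P(f,g)$. A family of profunctor optics $t_{ij} : (S_i,S_j) \hto (A_i,A_j)$ is \emph{monoidal} if
\[ t_{ii}(\id_{A_i}) = \id_{S_i} \qquad\text{and}\qquad t_{ik}(x;y) = t_{ij}(x);t_{jk}(y) \]
for all $x \in P(A_i,A_j)$ and $y \in Q(A_j,A_k)$.
\end{definition}

For one optic these are the usual profunctor optic laws. When $\T$ is the class of Tambara modules of $(\M,\C)$, we have $\Optic_U \cong \Optic_\M$, and the monoidal optics are the lawful ones~\cite[Sections 5.2--5.3]{Riley}. Here is the converse.

\begin{theorem}\label{thm:converse}
For every class of profunctors on $\C$ there is an action $(\N,\D)$, with $\C$ a full subcategory of $\D$, such that $\Optic_U$ is isomorphic to the full subcategory of $\Optic_\N$ on pairs of objects of $\C$. The isomorphism commutes with $\iota$, and it matches monoidal families with lawful families.
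\end{theorem}

A class of profunctors is an enrichment of $\C$, of the kind studied by Wood~\cite{Wood}, and a profunctor optic is a morphism between two hom objects. In other words, every profunctor optic is an enriched setter. We can therefore adapt the description of setters in~\cite[Section 4.5]{Riley}.

Let $\V = [\T,\Set]$ with Day convolution. A map $V \otimes W \to Z$ in $\V$ is a natural family $V(P) \times W(Q) \to Z(P \otimes Q)$. Write $P^\dagger = \T(P,-)$, so that $I^\dagger$ is the unit and $P^\dagger \otimes Q^\dagger \cong (P \otimes Q)^\dagger$. The objects $\homC(A,B) = (U-)(A,B)$ of $\V$ have an associative composition $\homC(A,B) \otimes \homC(B,B') \to \homC(A,B')$ with units $j : I^\dagger \to \homC(A,A)$. By definition,
\[ \Optic_U((S,S'),(A,A')) = \V\big(\homC(A,A'),\homC(S,S')\big). \]

Let $\D$ be the category of enriched presheaves on $\C$~\cite{Street}. An object $X$ is a family $X(B) \in \V$, for $B \in \C$, with associative and unital maps $\homC(B',B) \otimes X(B) \to X(B')$. A morphism is a family of maps commuting with these. The category $\V$ acts on $\D$ from the right by $(X \bullet V)(B) = X(B) \otimes V$. Identify $A \in \C$ with the presheaf $\homC(-,A)$. Restriction along $j$ gives the Yoneda bijection
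\begin{equation}\label{eq:yoneda}
\D(A \bullet V, X) \cong \V(V, X(A)),
\end{equation}
whose counit $\ev : A \bullet X(A) \to X$ is the structure map of $X$. Taking $V = I^\dagger$ shows that $\C$ is a full subcategory of $\D$.

Let $\N$ be the category of \emph{strong} endofunctors of $\D$. These are functors $G$ with a natural map $\theta : GX \bullet V \to G(X \bullet V)$ that respects the unit and tensor of $\V$. The morphisms are the natural transformations that commute with $\theta$. The category $\N$ is monoidal under composition and acts on $\D$ by evaluation. For $g : X \bullet V \to Y$ we write
\[ G_\theta(g) = Gg \circ \theta : GX \bullet V \to GY. \]

\begin{lemma}\label{lem:left}
For $A \in \C$, evaluation at $A$ has a left adjoint $\D \to \N$. It sends $Z$ to the functor $F(X) = Z \bullet X(A)$. The transpose of $z : Z \to GA$ has components $G_\theta(\ev) \circ (z \bullet X(A))$.
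\end{lemma}
\begin{proof}
The strength of $F$ is the associator. Put $\eta = Z \bullet j : Z \to FA$. The stated components are natural in $X$. They commute with the strengths because $\theta$ respects the tensor and $\ev_{X \bullet V} = \ev_X \bullet V$. The component at $A$ restricts to $z$ along $\eta$, because $\ev \circ (A \bullet j) = \id$.

For uniqueness, the unit law of $X$ says that $F_\theta(\ev) \circ (\eta \bullet X(A)) = \id_{FX}$. So any morphism $\alpha : F \to G$ in $\N$ satisfies
\[ \alpha_X = \alpha_X \circ F_\theta(\ev) \circ (\eta \bullet X(A)) = G_\theta(\ev) \circ (\alpha_A\eta \bullet X(A)). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For $X,Y \in \D$ put $P(X,Y) = \D(X \bullet P^\dagger, Y)$ and $x;y = y \circ (x \bullet Q^\dagger)$. By~\eqref{eq:yoneda} this agrees with the given class on objects of $\C$. The axioms for a strength give
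\[ G_\theta(x;y) = G_\theta(x);G_\theta(y), \qquad G_\theta(\id) = \id, \qquad (GH)_\theta(x) = G_\theta(H_\theta(x)). \]

For objects of $\C$, Lemma~\ref{lem:left}, Yoneda reduction and~\eqref{eq:yoneda} give
\begin{align*}
\Optic_\N((S,S'),(A,A')) &= \int^{G} \D(S,GA) \times \D(GA',S') \\
&\cong \D\big(S \bullet \homC(A,A'),\, S'\big) \cong \V\big(\homC(A,A'),\homC(S,S')\big).
\end{align*}
Each $x \in P(A,A')$ equals $\ev \circ (A \bullet \hat{x})$ for the corresponding $\hat{x} : P^\dagger \to \homC(A,A')$. So the formula for transposes, with naturality of $\theta$, shows that $\rep{l}{r}$ with residual $G$ is sent to the profunctor optic
\[ t(x) = l;G_\theta(x);r . \]
This assignment preserves composition and commutes with $\iota$.

Applying Lemma~\ref{lem:left} twice gives
\begin{align*}
\Optic^2_\N(S,S';A,B,A') &\cong \int^{H} \D\big(S \bullet \homC(A,B),\, HB\big) \times \D(HA',S') \\
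&\cong \V\big(\homC(A,B) \otimes \homC(B,A'),\, \homC(S,S')\big).
\end{align*}
Here $\repthree{l}{c}{r}$, with residuals $G$ and $H$, is sent to $(x,y) \mapsto l;G_\theta(x);c;H_\theta(y);r$. The left side of~\eqref{L2} therefore becomes $(x,y) \mapsto t_{ik}(x;y)$, and the right side becomes $(x,y) \mapsto t_{ij}(x);t_{jk}(y)$. Law~\eqref{L1} says that $t_{ii}(\id) = \id$. So a family is lawful iff it is monoidal.
\end{proof}

Applying Theorem~\ref{thm:complement} to this action, we find that all three accounts of the laws coincide.

\begin{corollary}
The action in Theorem~\ref{thm:converse} can be chosen so that, for any family of profunctor optics, being monoidal, being lawful and having a complement are equivalent. \qed
\end{corollary}

\subsection{The van Laarhoven Encoding}

A van Laarhoven encoding quantifies over functors instead of profunctors. Such encodings are known for several particular optics~\cite{vL,JO,Update}, and for coalgebraic optics~\cite[Section 5.5]{Riley}. The construction above gives one in general.

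\begin{corollary}\label{cor:vl}
For every action $(\M,\C)$ there are a category $\D$ containing $\C$ as a full subcategory, a monoidal category $\T$ and a strong monoidal functor $F : \T \to [\D,\D]$ such that, for all objects of $\C$,
\[ \Optic_\M((S,S'),(A,A')) \cong \int_{P \in \T} \Set\big(\D(A,F_PA'),\, \D(S,F_PS')\big). \]
\end{corollary}
\begin{proof}
Let $\T$ be the class of Tambara modules and construct $\D$ as above. Define $(F_PY)(B)(Q) = Y(B)(Q \otimes P)$, with the evident presheaf structure. Then $F_PF_Q \cong F_{P \otimes Q}$ and $F_I \cong \id$ coherently, and $F_P$ is right adjoint to $- \bullet P^\dagger$. So $P(A,B) \cong \D(A,F_PB)$, naturally in $P$, and the end is a hom-set of $\Optic_U \cong \Optic_\M$.
\end{proof}

One cannot take $\D = \C$ in general. If $\D = \Set$ and $S = \emptyset$ then the end has one element, whereas the prisms $(\emptyset,S') \hto (A,A')$ correspond to all functions $A' \to S'$.

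\subsection{Recognising Optics}

Every optic can be used to apply a function to its focus. Boisseau~\cite{Boisseau17} includes this operation in his definition of an optic family. Our last theorem says that nothing more is needed.

\begin{theorem}\label{thm:recognition}
For an identity-on-objects functor $\iota : \C \times \C^\op \to \Oc$, the following are equivalent.
\begin{enumerate}
\item There is an action $(\N,\D)$, with $\C$ a full subcategory of $\D$, such that $\Oc$ is isomorphic, compatibly with $\iota$, to the full subcategory of $\Optic_\N$ on pairs of objects of $\C$.
\item There is a class of profunctors on $\C$ such that $\Oc$ is isomorphic, compatibly with $\iota$, to $\Optic_U$.
\item The hom functor $\C^\op \times \C \to \Set$ extends along $\iota$ to a functor $H : \Oc^\op \to \Set$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:converse} shows that 2 implies 1. Given 1, put $H\rep{l}{r}(f) = r(M \act f)l$. This lies in $\C$ by fullness, and we obtain 3.

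Suppose 3 holds. Let $\W \subseteq [\Oc^\op,\Set]$ be the full subcategory on $H$ and the representables. Form $\T$ from $\W$ by adding two objects. The first is an object $I$ with $\T(I,P) = \W(H,P)$ for $P \in \W$, and with no morphism into it except $\id_I$. The second is a terminal object $\top$ with no morphism out of it except $\id_\top$.

Make $I$ a strict unit, and put $P \otimes Q = \top$ whenever neither factor is $I$. On morphisms put $f \otimes \id_I = f = \id_I \otimes f$. Every other tensor of morphisms has codomain $\top$, so is determined. Each axiom for a strict monoidal category is either an equation between maps into $\top$ or immediate from the unit clause.

Let $UI$ be the hom profunctor, let $U\top$ be the terminal profunctor, and for $P \in \W$ let $UP$ be the restriction of $P$ along $\iota$. This is a functor because $UH = UI$. Define the lax structure to be the unit isomorphism if one factor is $I$, and the unique map to $U\top$ otherwise. Each naturality or coherence condition either has codomain $U\top$ or is a property of the unit isomorphisms of $\Prof(\C,\C)$. So we have a class of profunctors.

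The component of a profunctor optic at $\top$ carries no information. Its component at $I$ equals its component at $H$, by naturality along the morphism $I \to H$ given by $\id_H$. Every morphism from $I$ into $\W$ factors through that one. So a profunctor optic $(S,S') \hto (A,A')$ is just a natural transformation from evaluation at $(A,A')$ to evaluation at $(S,S')$, as functors $\W \to \Set$. These functors are represented by $\Oc(-,(A,A'))$ and $\Oc(-,(S,S'))$. By the Yoneda lemma, $o \mapsto (P(o))_{P \in \W}$ is an isomorphism $\Oc \cong \Optic_U$, and it commutes with $\iota$.
\end{proof}

\section{Future Work}

\subsection{Preserving Structure}
The extension in Theorem~\ref{thm:complement} keeps a symmetric monoidal structure, but we make no claim that it preserves limits, colimits or copying maps. It would be useful to know which of these can be kept, particularly when two actions are used together, as with lenses and prisms.

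\subsection{Monoidal Theories of Holes}
Theorem~\ref{thm:recognition} produces an action, not a symmetric monoidal category acting on itself. Wilson and Chiribella~\cite{WC} axiomatise monoidal theories of single-hole contexts and show that optics form the initial one. We do not know which of their theories consist of the optics of a larger symmetric monoidal category.

\end{document}
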